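\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paraux}[thm]{\unskip}
\newenvironment{pa}{\begin{paraux}}{\end{paraux}}
\newenvironment{assumption}
  {\begin{center}\begin{tabular}{|p{0.88\textwidth}|}\hline}
  {\\\hline\end{tabular}\end{center}}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\RLG}{R_{\bL}^{\bG}}
\newcommand{\sRLG}{{}^{*}\!R_{\bL}^{\bG}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sp}{Sp}
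\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}

\title{Field Automorphisms and Character Values of Finite Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C33, 20C15}
\keywords{Symplectic groups, field automorphisms, Lusztig restriction, Lusztig series, character fields}

\begin{document}

\begin{abstract}
Let $q$ be a power of an odd prime $p$. A theorem of Taylor states that the field automorphisms of $\Sp_{2n}(q)$ fix every irreducible character in a quasi-isolated Lusztig series. We give a short proof which compares character values directly. The standard field automorphism sends an element with Jordan decomposition $tu$ to a conjugate of $t^pu$, and a single Lusztig restriction shows that the characters in question take the same value at $t^pu$ and at $tu$. No parametrisation of the characters in the series is needed. The same argument recovers the known bound on their fields of values.
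\end{abstract}

\maketitle

\section{Introduction}

\begin{pa}
The reduction of the McKay conjecture to simple groups by Isaacs, Malle and Navarro \cite{IMN07}, and Sp\"ath's criterion for groups of Lie type \cite{Spa12}, made it necessary to know how automorphisms permute the irreducible characters of a finite reductive group. For the symplectic groups in odd characteristic there is a basic obstacle. Two characters which are interchanged by a diagonal automorphism have the same multiplicity in every Deligne--Lusztig character. These multiplicities therefore cannot tell us whether a field automorphism fixes the two characters or swaps them.
\end{pa}

\begin{pa}
Let $q$ be a power of an odd prime $p$, let $\bG^F=\Sp_{2n}(q)$, and let $\bG^{\star}=\SO_{2n+1}(\overline{\FF}_p)$ be the dual group. The field automorphisms of $\bG^F$ are the powers of the map $F_p$ which raises matrix entries to the $p$th power. Each semisimple element $s\in\bG^{\star F^{\star}}$ determines a Lusztig series $\cE(\bG^F,s)\subseteq\Irr(\bG^F)$, and $s$ is called \emph{quasi-isolated} if no proper Levi subgroup of $\bG^{\star}$ contains $C_{\bG^{\star}}(s)$. The purpose of this note is to give a short proof of the following result, which is the main theorem of \cite{Tay18}.
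\end{pa}

\begin{thm}[{Taylor, \cite[Theorem 1.6]{Tay18}}]\label{thm:main}
Let $\bG^F=\Sp_{2n}(q)$, where $q$ is odd, and let $s\in\bG^{\star F^{\star}}$ be a semisimple element which is quasi-isolated in $\bG^{\star}$. Then every field automorphism of $\bG^F$ fixes every character in $\cE(\bG^F,s)$.
\end{thm}

\begin{pa}
The proofs known to us all depend on Lusztig's classification of characters. Taylor first treats cuspidal characters, by showing that each occurs exactly once in a suitable generalised Gelfand--Graev representation. This requires wave front sets and a computation with the Springer correspondence. He then reaches the other characters through the equivariant Harish-Chandra theory of Malle and Sp\"ath \cite{MS16}. Malle \cite{Mal17} gave a different treatment of the cuspidal characters, using chains of Brauer trees. Schaeffer Fry and Taylor \cite{SFT23} extended Taylor's method to special orthogonal groups and to Galois automorphisms.

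Independently of Taylor, Cabanes and Sp\"ath \cite[Theorem 3.1]{CS17} showed that a field automorphism never swaps two characters which are conjugate under a diagonal automorphism. They compute one generating function for conjugacy classes and another for characters of the conformal group, and match the two by the Jacobi triple product identity. Together with the equivariant Jordan decomposition of \cite{CS13}, this gives another route to Theorem~\ref{thm:main}.
\end{pa}

\begin{pa}\label{pa:outline}
Our strategy is to fix an element rather than to analyse a character. Let $g=tu\in\bG^F$ have semisimple part $t$ and unipotent part $u$, and let $\chi$ lie in a quasi-isolated series. We prove the two equalities
\[
\chi(F_p(g))=\chi(t^pu)=\chi(tu).
\]
The first holds because $F_p(g)$ and $t^pu$ are conjugate. For the second we choose a Levi subgroup $\bL$, adapted to $t$, such that $C_{\bG}(t)\leqslant\bL$ and $t^{p-1}$ is a square in $Z(\bL)^F$. Both values of $\chi$ may then be read off from the Lusztig restriction of $\chi$ to $\bL$. As $s^2=1$, the constituents of this restriction have central characters of order at most $2$, so they do not distinguish $t^pu$ from $tu$.

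The only inputs are Wall's description of the conjugacy classes and three textbook properties of Deligne--Lusztig theory, listed in \ref{pa:facts}. None of them concerns automorphisms. We do not use the Jordan decomposition of characters, regular embeddings, Gelfand--Graev representations, Harish-Chandra theory or any counting, and there is no induction on the rank.
\end{pa}

\begin{pa}
Each of the two steps has precedents. The first is a reformulation of the action of $F_p$ on Wall's parameters, found by Cabanes and Sp\"ath \cite[Proposition 3.3]{CS17}; the case of unipotent elements is also in \cite[Lemma 13.2]{Tay18}. We include its proof. Computing a character value in a Levi subgroup containing the centraliser of the semisimple part is a standard device, used for instance in block theory \cite{BM89} and for character bounds \cite{TT20}. What appears to be new is the combination of the two steps, and in particular the observation that central characters alone suffice to pass from $t^pu$ to $tu$.

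The second step rests on a statement valid for all connected reductive groups. The first does not hold in that generality: for example, $F_5$ swaps two classes of regular unipotent elements of $\SL_3(25)$. We do not revisit the reduction to quasi-isolated series by which \cite[\S16]{Tay18} derives Sp\"ath's global condition from Theorem~\ref{thm:main}.
\end{pa}

\begin{pa}
Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:restriction} contains the general statement on character values. Section~\ref{sec:symplectic} supplies the linear algebra for symplectic groups. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:fields}, which is not needed for the theorem, gives an application to character fields.
\end{pa}

\section{Notation}\label{sec:notation}

\begin{assumption}
Throughout, $\KK$ is an algebraic closure of $\FF_p$ and $q$ is a power of $p$. We let $\bG$ be a connected reductive group over $\KK$, with a Frobenius endomorphism $F$ defining an $\FF_q$-structure, and we let $(\bG^{\star},F^{\star})$ be dual to $(\bG,F)$.
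\end{assumption}

\begin{pa}
Characters take values in $\overline{\QQ}\subseteq\overline{\QQ}_{\ell}$, where $\ell\neq p$ is a prime. If $H$ is a finite group and $\psi\in\Irr(H)$, then $\omega_{\psi}$ denotes the linear character of $Z(H)$ with $\psi(zh)=\omega_{\psi}(z)\psi(h)$ for $z\in Z(H)$ and $h\in H$. Whenever we write $g=tu$ for an element of $\bG^F$, we mean its Jordan decomposition, with $t$ semisimple and $u$ unipotent. Thus $t$ and $u$ are commuting elements of $\bG^F$, and the order of $t$ is prime to $p$.
\end{pa}

\begin{pa}
Duality matches the $\bG^F$-classes of pairs $(\bT,\theta)$, where $\bT$ is an $F$-stable maximal torus and $\theta\in\Irr(\bT^F)$, with the $\bG^{\star F^{\star}}$-classes of pairs $(\bT^{\star},s)$, where $s\in\bT^{\star F^{\star}}$. It does so through group isomorphisms $\Irr(\bT^F)\cong\bT^{\star F^{\star}}$, so $\theta$ and $s$ have the same order. The series $\cE(\bG^F,s)$ consists of the irreducible constituents of those Deligne--Lusztig characters $R_{\bT}^{\bG}(\theta)$ for which $(\bT,\theta)$ corresponds to some $(\bT^{\star},s)$. These series partition $\Irr(\bG^F)$ as $s$ runs over representatives of the semisimple classes of $\bG^{\star F^{\star}}$, see \cite[\S11]{Bon06}.
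\end{pa}

\section{Lusztig Restriction and Central Characters}\label{sec:restriction}

\begin{pa}\label{pa:facts}
Let $\bL\leqslant\bG$ be an $F$-stable Levi subgroup, and realise its dual as an $F^{\star}$-stable Levi subgroup $\bL^{\star}\leqslant\bG^{\star}$. Fix a parabolic subgroup, not necessarily $F$-stable, with Levi complement $\bL$. We write $\RLG$ for the corresponding Lusztig induction and $\sRLG$ for its adjoint, Lusztig restriction. We need the following standard facts, in which $s'\in\bL^{\star F^{\star}}$ is semisimple.
\begin{enumerate}[label=(L\arabic*)]
\item\label{it:series} If $\psi\in\cE(\bL^F,s')$, then every irreducible constituent of $\RLG(\psi)$ lies in $\cE(\bG^F,s')$. See \cite[Th\'eor\`eme 11.10]{Bon06} or \cite[Proposition 15.7]{CE04}; the result goes back to Lusztig \cite{Lus76}.

\item\label{it:central} If $\psi\in\cE(\bL^F,s')$ and $(\bT,\theta)$ corresponds in $\bL$ to a pair $(\bT^{\star},s')$, then $\omega_{\psi}$ and $\theta$ agree on $Z(\bL)^F$. See \cite[11.1(d)]{Bon06}.

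\item\label{it:formula} If $g=tu\in\bL^F$ and $C_{\bG}^{\circ}(t)\leqslant\bL$, then $f(g)=(\sRLG f)(g)$ for every class function $f$ on $\bG^F$.
\end{enumerate}
Statement \ref{it:formula} is a special case of the character formula \cite[Proposition 12.2]{DM91}. Indeed, that formula expresses $(\sRLG f)(tu)$ as the value at $u$ of the Lusztig restriction, from $C_{\bG}^{\circ}(t)$ to $C_{\bL}^{\circ}(t)$, of the function $v\mapsto f(tv)$. Under the hypothesis of \ref{it:formula} these two groups coincide, so the latter restriction is the identity.
\end{pa}

\begin{prop}\label{prop:translate}
Let $\chi\in\cE(\bG^F,s)$, where $s^d=1$. Let $g=tu\in\bL^F$ and $y\in Z(\bL)^F$. If $\bL$ contains both $C_{\bG}^{\circ}(t)$ and $C_{\bG}^{\circ}(y^dt)$, then $\chi(y^dg)=\chi(g)$.
\end{prop}

\begin{proof}
Let $\psi$ be an irreducible constituent of $\sRLG(\chi)$, say $\psi\in\cE(\bL^F,s')$. By adjunction $\chi$ is a constituent of $\RLG(\psi)$, so $\chi\in\cE(\bG^F,s')$ by \ref{it:series}. Hence $s'$ is conjugate to $s$, and $s'^d=1$. By \ref{it:central} we get $\omega_{\psi}(y)^d=1$, and so $\psi(y^dg)=\psi(g)$. This holds for every constituent $\psi$, which gives the middle equality in
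\[
\chi(y^dg)=(\sRLG\chi)(y^dg)=(\sRLG\chi)(g)=\chi(g).
\]
The outer equalities are \ref{it:formula}, since the semisimple part of $y^dg$ is $y^dt$.
\end{proof}

\section{Symplectic Groups}\label{sec:symplectic}

\begin{assumption}
In the rest of the paper $p$ is odd and $\bG=\Sp_{2n}(\KK)$ is defined by a non-degenerate alternating form $\langle-,-\rangle$ whose Gram matrix has entries in $\FF_p$. The maps $F_p$ and $F$ raise matrix entries to the powers $p$ and $q$ respectively, and $\bG^{\star}=\SO_{2n+1}(\KK)$.
\end{assumption}

\begin{pa}\label{pa:wall}
We recall the invariants of a conjugacy class of $\bG^F$. For $g\in\bG^F$, a sign $\varepsilon=\pm1$ and an even integer $j>0$, the formula
\[
b^{g}_{\varepsilon,j}(v,w)=\langle(g-g^{-1})^{j-1}v,w\rangle
\]
defines a symmetric bilinear form on the subspace $\Ker(g-\varepsilon)^j\subseteq\FF_q^{2n}$. Let $d_{\varepsilon,j}(g)\in\FF_q^{\times}/(\FF_q^{\times})^2$ be the determinant of the non-degenerate form induced on the quotient by the radical. We set $d_{\varepsilon,j}(g)=1$ if this quotient is zero. The following is due to Wall \cite[\S2.6]{Wal63}; for this formulation see \cite[\S3]{Mil69} and \cite[\S3.1]{CS17}.
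\end{pa}

\begin{thm}[Wall]\label{thm:wall}
Two elements $g,h\in\bG^F$ are conjugate in $\bG^F$ if and only if they have the same Jordan normal form over $\KK$ and $d_{\varepsilon,j}(g)=d_{\varepsilon,j}(h)$ for all $\varepsilon=\pm1$ and all even $j>0$.
\end{thm}

\begin{lem}\label{lem:classes}
If $g=tu\in\bG^F$, then $F_p(g)$ is conjugate to $t^pu$ in $\bG^F$.
\end{lem}

\begin{proof}
The Jordan normal forms of $F_p(g)$ and of $t^pu$ are both obtained from that of $g$ by replacing each eigenvalue $\lambda$ by $\lambda^p$. So they coincide. Since $\lambda^p=\varepsilon$ if and only if $\lambda=\varepsilon$, the elements $g$ and $t^pu$ have the same generalised $\varepsilon$-eigenspace, and both act on it as $\varepsilon u$. Hence $d_{\varepsilon,j}(t^pu)=d_{\varepsilon,j}(g)$.

Let $\phi$ be the semilinear bijection of $\FF_q^{2n}$ which raises coordinates to the $p$th power. We have $\phi\circ g=F_p(g)\circ\phi$ and $\langle\phi v,\phi w\rangle=\langle v,w\rangle^p$. Thus $\phi$ maps $\Ker(g-\varepsilon)^j$ onto $\Ker(F_p(g)-\varepsilon)^j$, and
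\[
b^{F_p(g)}_{\varepsilon,j}(\phi v,\phi w)=b^{g}_{\varepsilon,j}(v,w)^p .
\]
Therefore $d_{\varepsilon,j}(F_p(g))=d_{\varepsilon,j}(g)^p$, which equals $d_{\varepsilon,j}(g)$ because $p$ is odd. Now apply Theorem~\ref{thm:wall}.
\end{proof}

\begin{lem}\label{lem:levi}
For every semisimple $t\in\bG^F$ there are an $F$-stable Levi subgroup $\bL\leqslant\bG$ and an element $z\in Z(\bL)^F$ such that $C_{\bG}(t)\leqslant\bL$ and $z^2=t^2$.
\end{lem}

\begin{proof}
Let $V_{\lambda}\subseteq\KK^{2n}$ be the $\lambda$-eigenspace of $t$ and put $U=V_1\oplus V_{-1}$. Let $\bL$ consist of the elements of $\bG$ which stabilise $U$ and each $V_{\lambda}$ with $\lambda\neq\pm1$. It contains $C_{\bG}(t)$. As $\langle V_{\lambda},V_{\mu}\rangle=0$ unless $\lambda\mu=1$, we have
\[
\bL\cong\Sp(U)\times\prod_{\{\lambda,\lambda^{-1}\},\ \lambda\neq\pm1}\GL(V_{\lambda}),
\]
and this is a Levi subgroup of $\bG$. Let $z$ act as the identity on $U$ and as the scalar $\lambda$ on each $V_{\lambda}$ with $\lambda\neq\pm1$. Then $z\in Z(\bL)$ and $z^2=t^2$. Since $F(t)=t$, raising coordinates to the $q$th power maps $V_{\lambda}$ onto $V_{\lambda^q}$. Hence $F(\bL)=\bL$ and $F(z)=z$.
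\end{proof}

\section{Quasi-Isolated Series}\label{sec:main}

\begin{pa}\label{pa:involution}
A quasi-isolated semisimple element $s\in\bG^{\star}$ satisfies $s^2=1$. Otherwise $s$ has an eigenvalue $\lambda\neq\pm1$ on the natural module of $\SO_{2n+1}(\KK)$. The eigenspaces $E$ and $E'$ for $\lambda$ and $\lambda^{-1}$ are then totally isotropic and dual to each other. So $C_{\bG^{\star}}(s)$ lies in their common stabiliser $\GL(E)\times\SO((E\oplus E')^{\perp})$, which is a proper Levi subgroup.
\end{pa}

\begin{prop}\label{prop:powers}
Let $\chi\in\cE(\bG^F,s)$, where $s^2=1$, and let $g=tu\in\bG^F$. If $k$ is an odd integer prime to the order of $t$, then $\chi(t^ku)=\chi(tu)$.
\end{prop}

\begin{proof}
Take $\bL$ and $z$ as in Lemma~\ref{lem:levi}, and put $y=z^{(k-1)/2}\in Z(\bL)^F$. Then $y^2t=t^k$. The elements $t$ and $t^k$ generate the same cyclic group, so $C_{\bG}(t^k)=C_{\bG}(t)\leqslant\bL$; in particular $g\in\bL^F$. Proposition~\ref{prop:translate}, with $d=2$, gives $\chi(t^ku)=\chi(y^2g)=\chi(g)$.
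\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \ref{pa:involution} we have $s^2=1$. Let $\chi\in\cE(\bG^F,s)$ and $g=tu\in\bG^F$. The prime $p$ is odd and does not divide the order of $t$. So Lemma~\ref{lem:classes} and Proposition~\ref{prop:powers} give
\[
\chi(F_p(g))=\chi(t^pu)=\chi(tu)=\chi(g).
\]
Thus $\chi$ is fixed by $F_p$, and hence by every power of $F_p$.
\end{proof}

\section{On Character Fields}\label{sec:fields}

\begin{pa}
Let $N=|\bG^F|$ and let $\zeta$ be a primitive $N$th root of unity. For a positive integer $k$ prime to $N$, let $\gamma_k$ be the automorphism of $\QQ(\zeta)$ with $\gamma_k(\zeta)=\zeta^k$. Then $\gamma_k(\chi(g))=\chi(g^k)$ for all $\chi\in\Irr(\bG^F)$ and $g\in\bG^F$. If $k$ is congruent to $p$ modulo the $p'$-part of $N$ and to $1$ modulo its $p$-part, then $(tu)^k=t^pu$. Lemma~\ref{lem:classes} therefore says that $F_p$ acts on \emph{all} irreducible characters as a Galois automorphism, namely $\chi\circ F_p=\gamma_k\circ\chi$.

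From this point of view Theorem~\ref{thm:main} is a rationality statement. Allowing $k$ to vary gives the upper bounds in the description of character fields by Schaeffer Fry and Taylor \cite[Theorem B]{SFT23}. The behaviour of unipotent parts under power maps, which we need here, is studied in greater generality in \cite{TZ04} and \cite{SFT23}.
\end{pa}

\begin{cor}
Let $\chi\in\cE(\bG^F,s)$, where $s^2=1$. Then the values of $\chi$ lie in $\QQ(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$. If $q$ is a square, then they are rational.
\end{cor}

\begin{proof}
Let $k>0$ be prime to $N$, and suppose that its image in $\FF_q$ is a square. The fixed field of all such $\gamma_k$ is $\QQ$ if $q$ is a square and is $\QQ(\sqrt{p^*})$ otherwise. So it suffices to show that $\chi(g^k)=\chi(g)$ for every $g=tu\in\bG^F$. As $N$ is even, $k$ is odd, and Proposition~\ref{prop:powers} gives $\chi(g^k)=\chi(h)$ with $h=tu^k$. We show that $h$ is conjugate to $g$.

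Since $p\nmid k$, the operator $u^k-1$ is the product of $u-1$ and an invertible polynomial in $u$. Hence $g$ and $h$ have the same Jordan normal form, and $\Ker(h-\varepsilon)^j=\Ker(g-\varepsilon)^j$. On this subspace we have $g=\varepsilon u$, $h=\varepsilon u^k$ and $(u-1)^j=0$, and
\[
h-h^{-1}=(g-g^{-1})(u^{k-1}+u^{k-3}+\dots+u^{1-k}).
\]
On the right, the first factor is a multiple of $u-1$ and the second is congruent to $k$ modulo $u-1$. It follows that $b^{h}_{\varepsilon,j}=k^{j-1}b^{g}_{\varepsilon,j}$. As $k$ is a square in $\FF_q$ we get $d_{\varepsilon,j}(h)=d_{\varepsilon,j}(g)$, and Theorem~\ref{thm:wall} completes the proof.
\end{proof}

\begin{thebibliography}{IMN07}
\small

\bibitem[Bon06]{Bon06}
C.~Bonnaf\'e, \emph{Sur les caract\`eres des groupes r\'eductifs finis \`a centre non connexe: applications aux groupes sp\'eciaux lin\'eaires et unitaires}, Ast\'erisque \textbf{306} (2006).

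\bibitem[BM89]{BM89}
M.~Brou\'e and J.~Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. Reine Angew. Math. \textbf{395} (1989), 56--67.

\bibitem[CE04]{CE04}
M.~Cabanes and M.~Enguehard, \emph{Representation theory of finite reductive groups}, New Mathematical Monographs 1, Cambridge University Press, 2004.

\bibitem[CS13]{CS13}
M.~Cabanes and B.~Sp\"ath, \emph{Equivariance and extendibility in finite reductive groups with connected center}, Math. Z. \textbf{275} (2013), 689--713.

\bibitem[CS17]{CS17}
M.~Cabanes and B.~Sp\"ath, \emph{Inductive McKay condition for finite simple groups of type $\mathsf{C}$}, Represent. Theory \textbf{21} (2017), 61--81; arXiv:1612.03741.

\bibitem[DM91]{DM91}
F.~Digne and J.~Michel, \emph{Representations of finite groups of Lie type}, London Mathematical Society Student Texts 21, Cambridge University Press, 1991.

\bibitem[IMN07]{IMN07}
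I.~M. Isaacs, G.~Malle and G.~Navarro, \emph{A reduction theorem for the McKay conjecture}, Invent. Math. \textbf{170} (2007), 33--101.

\bibitem[Lus76]{Lus76}
G.~Lusztig, \emph{On the finiteness of the number of unipotent classes}, Invent. Math. \textbf{34} (1976), 201--213.

\bibitem[Mal17]{Mal17}
G.~Malle, \emph{Cuspidal characters and automorphisms}, Adv. Math. \textbf{320} (2017), 887--903; arXiv:1702.08012.

\bibitem[MS16]{MS16}
G.~Malle and B.~Sp\"ath, \emph{Characters of odd degree}, Ann. of Math. (2) \textbf{184} (2016), 869--908.

\bibitem[Mil69]{Mil69}
J.~Milnor, \emph{On isometries of inner product spaces}, Invent. Math. \textbf{8} (1969), 83--97.

\bibitem[SFT23]{SFT23}
A.~A. Schaeffer Fry and J.~Taylor, \emph{Galois automorphisms and classical groups}, Transform. Groups \textbf{28} (2023), 439--486; arXiv:2005.14088.

\bibitem[Sp\"a12]{Spa12}
B.~Sp\"ath, \emph{Inductive McKay condition in defining characteristic}, Bull. Lond. Math. Soc. \textbf{44} (2012), 426--438.

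\bibitem[Tay18]{Tay18}
J.~Taylor, \emph{Action of automorphisms on irreducible characters of symplectic groups}, J. Algebra \textbf{505} (2018), 211--246; arXiv:1612.03138.

\bibitem[TT20]{TT20}
J.~Taylor and P.~H. Tiep, \emph{Lusztig induction, unipotent supports, and character bounds}, Trans. Amer. Math. Soc. \textbf{373} (2020), 8637--8676; arXiv:1809.00173.

\bibitem[TZ04]{TZ04}
P.~H. Tiep and A.~E. Zalesskii, \emph{Unipotent elements of finite groups of Lie type and realization fields of their complex representations}, J. Algebra \textbf{271} (2004), 327--390.

\bibitem[Wal63]{Wal63}
G.~E. Wall, \emph{On the conjugacy classes in the unitary, symplectic and orthogonal groups}, J. Austral. Math. Soc. \textbf{3} (1963), 1--62.

\end{thebibliography}

\end{document}
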